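# Cramér's condition gives exactly two Edgeworth terms for U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a nondegenerate U-statistic of any degree has the two-term Edgeworth expansion, with remainder $o(1/n)$, whenever its kernel is square integrable and its linear part has a fourth moment and satisfies Cramér's condition. No eigenvalue or irreducibility condition is needed, and we find the optimal moment exponent for every Hoeffding component. The remainder cannot be improved at any rate, even for a bounded kernel of degree two. The expansion extends to general symmetric statistics and to smooth functions of means.

## 1. Introduction

Let $X_1,X_2,\dots$ be i.i.d. with law $P$, and let $U_n$ be the U-statistic with an integrable symmetric kernel $h$ of degree $k$. Its Hoeffding decomposition is
$$U_n-Eh=\sum_{r=1}^k\binom kr\binom nr^{-1}\sum_{|A|=r}h_r(X_A).$$
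Each $h_r$ is *canonical*: it has mean zero in each variable. Suppose $0<\sigma^2=Eh_1^2<\infty$, and put
$$S=\frac{\sqrt n\,(U_n-Eh)}{k\sigma},\quad g=\frac{h_1}\sigma,\quad \psi=\frac{(k-1)h_2}\sigma,\quad \chi=\frac{(k-1)(k-2)h_3}\sigma .$$
Write $F_S$ for the distribution function of $S$, and $g_i=g(X_i)$, $\psi_{ij}=\psi(X_i,X_j)$, and so on. The two-term Edgeworth expansion is
$$\mathcal G_n=\Phi-\frac{\kappa_3}{6\sqrt n}\Phi'''+\frac1n\Big(\frac{\kappa_2}2\Phi''+\frac{\kappa_4}{24}\Phi^{(4)}+\frac{\kappa_3^2}{72}\Phi^{(6)}\Big),$$
where
$$\begin{aligned}\kappa_2&=\tfrac12E\psi_{12}^2+2Eb_1g_1,\qquad \kappa_3=Eg_1^3+3Eg_1g_2\psi_{12},\\ \kappa_4&=Eg_1^4-3+12Eg_1^2g_2\psi_{12}+12Eg_1g_2\psi_{13}\psi_{23}+4Eg_1g_2g_3\chi_{123}.\end{aligned}$$
The function $b$ is zero for U-statistics; it is used in Theorem 3. For $k=1$, the classical theorem gives $\|F_S-\mathcal G_n\|_\infty=o(1/n)$ under $Eg_1^4<\infty$ and Cramér's condition
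$$\limsup_{|\tau|\to\infty}|Ee^{i\tau g_1}|<1.\tag{C}$$

### Previous results

Bentkus, Jing and Zhou [3] asked how an approximation theorem for a linear statistic must be corrected when a nonlinear term is added, using only the variance of that term. At accuracy $n^{-1/2}$ and for fixed degree, their conjectures were recently proved by Jing, Liu, Wang and Zhou [11]. Comparing first-order efficient procedures requires accuracy $o(1/n)$. There the best results are as follows.

* Callaert, Janssen and Veraverbeke [7] obtained $o(1/n)$ for $k=2$ under an additional assumption on a conditional characteristic function.
* Bickel, Götze and van Zwet [5] assumed instead that $\psi$ has more than two moments and sufficiently many nonzero eigenvalues.
* Bentkus, Götze and van Zwet [2] obtained $O(1/n)$ for symmetric statistics under (C) and moment assumptions. They also showed that $o(1/n)$ can fail for bounded kernels that depend on $n$.
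* Bloznelis and Götze [6] obtained $o(1/n)$ for symmetric statistics when $g$ and $\psi$ have more than four moments and $\psi$ is *irreducible*. This means that $\psi^\perp$, the projection of $\psi$ on $\{1,g\}^\perp\otimes\{1,g\}^\perp$, stays away from zero. They suggested that their moment assumptions could be lowered to those needed to define the expansion.

The counterexample in [2] leaves open whether a fixed kernel needs any structural condition. We show that it does not.

### New results

**Theorem 1.** *Assume (C) and*
$$E|h_r|^{p_r}<\infty,\qquad p_r=\frac{2r+2}{2r-1},\qquad 1\le r\le k.$$
*Then $\|F_S-\mathcal G_n\|_\infty=o(1/n)$.*

The exponents are $4,\,2,\,8/5,\,10/7,\dots$. In particular, (C), $Eg_1^4<\infty$ and $Eh^2<\infty$ suffice. The first two moments appear in $\mathcal G_n$ itself.

**Theorem 2.** *(i) For every positive sequence $\varepsilon_n\to0$ there is a fixed bounded kernel of degree two, with $g_1$ uniformly distributed on an interval, such that*
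$$\limsup_n\ n\varepsilon_n^{-1}\|F_S-G_n\|_\infty=\infty$$
*for all functions $G_n$ with a common Lipschitz constant.*

*(ii) No exponent $p_r$, $r\ge2$, in Theorem 1 can be lowered.*

For sums of bounded variables, (C) gives expansions of all orders. For U-statistics it therefore guarantees two terms and nothing more.

Theorem 1 follows from a result on arbitrary symmetric statistics. From now on the law and all kernels may depend on $n$. Let $Eg_1=0$, $Eg_1^2=1$ and $L=n^{-1/2}\sum_i g_i$. Let $D_iT=T-E_iT$, where $E_i$ integrates out $X_i$. For a symmetric $T\in L^2(P^n)$, define
$$\mathcal E(T)=ET^2+nE(D_1T)^2+n^2E(D_1D_2T)^2 .$$
By orthogonality, $\mathcal E(T)\le(1+2k^2)ET^2$ if $T$ has Hoeffding degree at most $k$.

Fix an even $C^\infty$ function $\theta$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. The first-order effect of $T$ on the distribution function is
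$$\Lambda_T(x)=-\frac1{2\pi}\int e^{-itx}E[Te^{itL}]\,\theta(t/\sqrt n)\,dt .$$
It is linear in $T$ and plays the role of the adjustment terms in [3].

**Theorem 3.** *Let $S=L+Q+R$, where $Q=n^{-3/2}\sum_{i<j}\psi_{ij}$ with $\psi$ symmetric and canonical, and $R$ is symmetric with $\mathcal E(R)=o(1/n)$. Assume that $g_1^4$ and $\psi_{12}^2$ are uniformly integrable. Assume that $|Ee^{i\tau g_1}|\le\rho$ for $1\le|\tau|\le A_n\sqrt n$, where $\rho<1$ is fixed and $A_n\to\infty$. Assume also one of the following:*

*(a) $P$ and $g$ do not depend on $n$, and the kernels $\psi$ form a relatively compact set in $L^2(P^2)$;*

*(b) $\liminf_n\|\psi^\perp\|_2>0$.*

*Then, with $\mathcal G_n^0$ denoting $\mathcal G_n$ for $b=\chi=0$,*
$$\|F_S-\mathcal G_n^0-\Lambda_R\|_\infty=o(1/n).\tag{1.1}$$
*In particular, suppose that*
$$R=n^{-3/2}\sum_ib_i+n^{-5/2}\sum_{i<j<l}\chi_{ijl}+R',\tag{1.2}$$
*where $b,\chi$ are symmetric, canonical and bounded in $L^2$, $ER'=0$, and $E(D_1R')^2=o(n^{-3})$. Then $\mathcal E(R)=o(1/n)$ automatically, and $\|F_S-\mathcal G_n\|_\infty=o(1/n)$.*

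Case (b) gives the $o(1/n)$ conclusion of [6] with moments $4,2,2$ of $g,\psi,\chi$, in place of $4+\varepsilon,4+\varepsilon,2+\varepsilon$. Case (a) allows reducible kernels, such as those of ratio estimators and Student's statistic.

**Corollary 4.** *Let $X_i\in\mathbb R^d$ have a fixed law with mean $0$ and $E|X_1|^4<\infty$. Let $H$ be measurable and $C^3$ near $0$, with $H(0)=0$. Put $g=H'(0)$, $\psi=H''(0)$, $\chi=H'''(0)$, viewed as multilinear forms. If $Eg_1^2=1$ and (C) holds, then*
$$S=\sqrt n\,H(\bar X)-\frac{E\psi(X_1,X_1)}{2\sqrt n}$$
*satisfies $\|F_S-\mathcal G_n\|_\infty=o(1/n)$, with $2b(x)=\psi(x,x)-E\psi(X_1,X_1)+E\chi(x,X_1,X_1)$.*

Only a one-dimensional Cramér condition is used here, in place of the joint condition of Bhattacharya and Ghosh [4] or the conditional one of Bai and Rao [1].

The method also answers the question of [3] at accuracy $1/n$, with no restriction on the degree.

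**Theorem 5.** *Let $n\ge4$ and $|Ee^{i\tau g_1}|\le\rho<1$ for $1\le|\tau|\le\sqrt n$. For every symmetric $T\in L^2(P^n)$,*
$$\|F_{L+T}-F_L-\Lambda_T\|_\infty\le C_\rho\big(n^{-1}+\mathcal E(T)\big).$$

**Method.** We write $S$ as a random walk whose step function is a slowly varying martingale in $L^2(P)$. Freezing that martingale gives an exact telescoping identity. Its errors matter only when $S$ is close to the threshold $x$, and this localization makes second moments sufficient. As in [2], we smooth at a scale that depends on the data. The remaining obstruction is that the random step may be nearly lattice. For a fixed kernel, a weak compactness argument excludes this.

## 2. Two tools

In Sections 2–4 we assume the hypotheses of Theorem 5 and write $S=L+T$ and $\mathcal E=\mathcal E(T)$. Constants $C,c>0$ depend only on $\rho$. We write $Pu=\int u\,dP$ and $\ell=g/\sqrt n$.

### 2.1. A telescoping identity

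Let $\mathcal H$ be the space of real mean-zero functions in $L^2(P)$, with norm $\|\cdot\|$. We may assume it is separable. Let $\mathcal F_m=\sigma(X_1,\dots,X_m)$, and let $S_m,L_m,T_m$ be the conditional expectations of $S,L,T$ given $\mathcal F_m$. Define random elements of $\mathcal H$ by
$$w=(D_nT)(X_1,\dots,X_{n-1},\cdot),\qquad w_m=E[w\mid\mathcal F_m],\qquad \eta_m=w_m-w_{m-1}.$$
By symmetry,
$$S_{m+1}=S_m+(\ell+w_m)(X_{m+1}),\qquad \eta_m(X_{m+1})=E[D_mD_{m+1}T\mid\mathcal F_{m+1}].\tag{2.1}$$
Hence $E\|w_m\|^2\le\mathcal E/n$ and $E\|\eta_m\|^2\le\mathcal E/n^2$.

For $v\in\mathcal H$ put $\phi_t(v)=Pe^{it(\ell+v)}$, and let $\varphi=\phi_t(0)$. For bounded measurable $\Psi:\mathcal H\to\mathbb C$, put $\Psi_j=\Psi\phi_t^j$. Then
$$E[e^{itS}\Psi(w)]=e^{itT_0}\Psi_n(w_0)+\sum_{m=1}^{n-1}E\big[e^{itS_m}\{\Psi_j(w_m)-\Psi_j(w_{m-1})\}\big].\tag{2.2}$$
**In all such sums, $j=n-m$.** To prove (2.2), set $a_m=E[e^{itS_m}\Psi_{n-m}(w_m)]$. By (2.1), the left side is $a_{n-1}$ and the $m$th summand is $a_m-a_{m-1}$.

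Put $r_0=(1-\rho)/8$. Then
$$|\phi_t(v)|\le e^{-ct^2/n}\qquad\text{for }|t|\le2\sqrt n,\ \|v\|\le2r_0/\sqrt n.\tag{2.3}$$
Indeed, $|\phi_t(v)|\le(1+\rho)/2$ for $\sqrt n\le|t|\le2\sqrt n$. For smaller $t$, iterate the inequality $1-|\phi_{2t}|^2\le4(1-|\phi_t|^2)$.

### 2.2. A weighted concentration inequality

Let $U^i$ denote $U$ with $X_i$ replaced by an independent copy $X_i'$, and let $\Delta_iU=U-U^i$. Then $E(\Delta_iU)^2=2E(D_iU)^2$. Define
$$\|U\|_*=E|U|+n^{-1/2}\sum_iE|\Delta_iU|.$$
By Cauchy–Schwarz,
$$\|Y^2\|_*\le\|Y\|_2^2+2\|Y\|_2\Big(\sum_iE(\Delta_iY)^2\Big)^{1/2}.\tag{2.4}$$
The next lemma is a weighted form of the concentration argument in Stein's method; compare [8].

**Lemma 6.** *Let $n/4\le m\le n$. Let $Y$ and $U\ge0$ be functions of $X_1,\dots,X_m$, with $U$ integrable, and put $Z=L_m+Y$. For $a\ge n^{-1/2}$ and all $x$,*
$$E[U;\,|Z-x|\le a]\le Ca\|U\|_*+C\sum_iE[U(\Delta_iY)^2].$$

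*Proof.* Put $d=\sqrt{1-\rho}$. For every real $z$,
$$d^2\le1-P\cos(g-z)\le d^2/2+2P(|g-z|\ge d),$$
so $P(|g-z|\ge d)\ge d^2/4$. Let $\sigma_i=\operatorname{sgn}(\Delta_ig_i)1\{|\Delta_ig_i|\ge d\}$, and let $f(z)$ be $z-x$ clipped to $[-2a,2a]$. We claim that
$$\sigma_i\Delta_if(Z)\ge\frac d{2\sqrt n}|\sigma_i|1\{|Z-x|\le a\}-\frac{4\sqrt n}d(\Delta_iY)^2.$$
Suppose $\sigma_i\neq0$. If $|\Delta_iY|\le d/(2\sqrt n)$, then $\sigma_i\Delta_iZ\ge d/(2\sqrt n)$ and the claim follows. Otherwise the left side is at least $-|\Delta_iY|$, which also suffices. Multiplying by $U/\sqrt n$ and summing over $i\le m$ gives
$$cE[U;|Z-x|\le a]\le n^{-1/2}\sum_iE[U\sigma_i\Delta_if(Z)]+C\sum_iE[U(\Delta_iY)^2].\tag{2.5}$$

Let $\Sigma=n^{-1/2}\sum_{i\le m}E[\sigma_i\mid X_i]$. For bounded $F$, exchanging $X_i$ and $X_i'$ gives $E[U\sigma_i\Delta_iF]=E[\sigma_iF(2U-\Delta_iU)]$. Hence
$$\Big|n^{-1/2}\sum_iE[U\sigma_i\Delta_iF]-2E[UF\Sigma]\Big|\le\|F\|_\infty\|U\|_*.\tag{2.6}$$
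Take $F=\tanh\Sigma$. Since $|\Delta_iF|\le2/\sqrt n$ and $|\Sigma|\le1+\Sigma\tanh\Sigma$, we get $E[U|\Sigma|]\le C\|U\|_*$. Now take $F=f(Z)$ in (2.6) and use (2.5). ∎

For $U\ge0$ define
$$\nu(U)=\sup_x\sqrt n\,E[U;\,|S-x|\le n^{-1/2}],$$
and write $\nu(A)=\nu(1_A)$ for events. The functional $\nu$ is monotone and subadditive. Lemma 6 gives
$$\nu(U)\le C\|U\|_*+C\sqrt n\sum_iE[U(\Delta_iT)^2].\tag{2.7}$$

Define the smoothed indicator and the truncated inversion operator
$$G(s)=\frac12-\frac1{2\pi}\int\frac{\sin ts}t\theta(t)\,dt,\qquad \mathcal I[f](x)=-\frac1{2\pi}\int\operatorname{Im}\{e^{-itx}f(t)\}\,\theta(t/\sqrt n)\frac{dt}t.$$
Then $G'$ is a Schwartz function, and
$$\bar F_S(x):=EG(\sqrt n(S-x))=\tfrac12+\mathcal I[Ee^{itS}](x),$$
$$\Lambda_T(x)=\sqrt n\,E[TG'(\sqrt n(L-x))]=\mathcal I[itE(Te^{itL})](x).$$
Sum over intervals of length $n^{-1/2}$, using (2.7) and then Lemma 6 with $Y=0$. This yields, for every integrable $R$,
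$$\|\bar F_S'\|_\infty\le C\nu(1)\le C(1+\sqrt n\,\mathcal E),\qquad\|\Lambda_R\|_\infty\le C\|R\|_*.\tag{2.8}$$

## 3. Frequencies below $\sqrt n$

Put $\Omega(t)=E[e^{itS}-e^{itL}(1+itT)]$. Then
$$\bar F_S-\bar F_L-\Lambda_T=\mathcal I[\Omega],\qquad|\Omega(t)|\le t^2\mathcal E/2.\tag{3.1}$$

**Proposition 7.** *For $K\ge1$,*
$$\|\mathcal I[\Omega1_{\{|t|\ge K\}}]\|_\infty\le C\mathcal EK^{-1/2}+C\Pr(\|w\|>r_0/\sqrt n).$$

*Proof.* Let $\Psi(v)=\theta(\sqrt n\|v\|/r_0)$. By the second mean value theorem, $\int_K^\infty\sin(ts)\theta(t/\sqrt n)\,dt/t$ is bounded uniformly in $s,K,n$. So we may replace $Ee^{itS}$ by $E[e^{itS}\Psi(w)]$ at the cost of the stated probability. (A similar use of the signed integral appears in [11].) Call the modified function $\tilde\Omega$, and let $1\le|t|\le2\sqrt n$.

*Step 1: linearization.* Write $e_j=\exp(-cjt^2/n)$, allowing $c$ to decrease so as to absorb powers of $jt^2/n$. Note that $\sum_{j\ge1}e_j\le Cn/t^2$. The derivative
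$$\phi_t'(v)u=itP[u(e^{it(\ell+v)}-1)]$$
is $t^2$-Lipschitz in $v$, and has norm at most $Ct^2/\sqrt n$ on the support of $\Psi$. By (2.3) and the product rule, on all of $\mathcal H$,
$$|\Psi_j|\le e_j,\qquad\|\Psi_j'\|\le C\sqrt n\,e_j,\qquad\operatorname{Lip}(\Psi_j')\le Cne_j.\tag{3.2}$$

In (2.2), replace $\Psi_j(w_m)-\Psi_j(w_{m-1})$ by $\Psi_j'(w_{m-1})\eta_m$. The total error is at most $C\sum_jne_j\mathcal E/n^2\le C\mathcal E/t^2$. Since $E[\eta_m\mid\mathcal F_{m-1}]=0$, the new summand equals
$$E\big[e^{itS_{m-1}}(e^{it(\ell+w_{m-1})(X_m)}-1)\Psi_j'(w_{m-1})\eta_m\big].$$
Replace $w_{m-1}$ by $0$, first in the exponent and then in $\Psi_j'$. The errors are at most
$$C|t|\sqrt n\,e_jE[|w_{m-1}(X_m)|\|\eta_m\|]\quad\text{and}\quad C|t|ne_jE[|\ell(X_m)|\|w_{m-1}\|\|\eta_m\|].$$
Each is at most $C|t|e_j\mathcal E/n$, by Cauchy–Schwarz and the independence of $X_m$ and $w_{m-1}$. Their sum over $m$ is $O(\mathcal E/|t|)$. The summand is now $E[e^{itS_{m-1}}\zeta_m]$, where
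$$\zeta_m=(e^{it\ell(X_m)}-1)\Psi_j'(0)\eta_m.$$

On the other hand, $T=T_0+\sum_iw_0(X_i)+\sum_m\sum_{i>m}\eta_m(X_i)$. This gives the exact formula
$$E[e^{itL}(1+itT)]=\varphi^n(1+itT_0)+\Psi_n'(0)w_0+\sum_mE[e^{itL_{m-1}}\zeta_m].$$
By (3.2), the terms before the sum differ from $e^{itT_0}\Psi_n(w_0)$ by $O(t^2e_n\mathcal E)$.

Write $\eta_m(y)=J_m(X_m,y)$, where $J_m$ is an $\mathcal F_{m-1}$-measurable element of $L^2(P^2)$ and $E\|J_m\|^2\le\mathcal E/n^2$. Then $E[\zeta_m\mid\mathcal F_{m-1}]$ is the integral of $J_m$ against $itj\varphi^{j-1}(e^{it\ell}-1)^{\otimes2}$. This is a deterministic function of norm at most $C|t|e_j$. Therefore
$$|\tilde\Omega(t)|\le\frac{C\mathcal E}{|t|}+C|t|\sum_me_j\|B_m(t)\|,\qquad B_m(t)=E[(e^{itS_{m-1}}-e^{itL_{m-1}})J_m].\tag{3.3}$$
Always $\|B_m(t)\|\le|t|\mathcal E/n$. The terms with $m-1<n/4$ have $e_j\le e^{-ct^2}$, so they can be absorbed in $C\mathcal E/|t|$.

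*Step 2: averaging in $t$.* For $m-1\ge n/4$ and $1\le\lambda\le2\sqrt n$, we claim that
$$\frac1\lambda\int_{|t|\le2\lambda}\|B_m(t)\|\,dt\le C\lambda^{1/2}\mathcal E/n.\tag{3.4}$$
Put $Y=T_{m-1}$. The event $|Y|>\lambda^{-1/2}$ contributes at most $2\lambda^{1/2}E[|Y|\|J_m\|]\le2\lambda^{1/2}\mathcal E/n$ to $\|B_m(t)\|$. The rest of $B_m(t)$ is
$$it\int_0^1E[e^{itZ_u}\bar YJ_m]\,du,\qquad Z_u=L_{m-1}+uY,\quad\bar Y=Y1\{|Y|\le\lambda^{-1/2}\}.$$
Lemma 6 with $U=\min(Y^2,1/\lambda)$ and $a=2/\lambda$, together with (2.4), gives
$$\sup_xE[\bar Y^2;|Z_u-x|\le1/\lambda]\le C\mathcal E/\lambda.$$
The Fourier transform of $1_{[-1/\lambda,1/\lambda]}$ is at least $c/\lambda$ on $|t|\le2\lambda$. As in Gallagher's lemma [10], Plancherel's theorem and Cauchy–Schwarz give
$$\begin{aligned}\int_{|t|\le2\lambda}\|E[e^{itZ_u}\bar YJ_m]\|^2dt&\le C\lambda^2\int\|E[\bar YJ_m;|Z_u-x|\le1/\lambda]\|^2dx\\&\le C\lambda^2\cdot\frac{\mathcal E}\lambda\cdot\frac2\lambda E\|J_m\|^2\le\frac{C\mathcal E^2}{n^2}.\end{aligned}$$
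Cauchy–Schwarz in $t$ proves (3.4).

By (3.3) and (3.4), the integral of $|\tilde\Omega(t)/t|$ over $\lambda\le|t|\le\min(2\lambda,2\sqrt n)$ is at most $C\mathcal E\lambda^{-1/2}$. Sum over $\lambda=K,2K,4K,\dots$. ∎

## 4. Frequencies above $\sqrt n$

Call $\alpha:\mathcal H\to\mathbb R$ an *admissible scale with constant $\beta\ge2$* if it is $\beta$-Lipschitz, $2/(\beta n)\le\alpha\le2/\sqrt n$, and
$$|\phi_t(v)|\le1-1/\beta\qquad\text{whenever }\sqrt n<|t|<2/\alpha(v).$$
For $M\ge0$ put
$$q=\mathcal E+\sup_x\Pr(|S-x|\le1/n),\qquad\mathcal E_M=n^2E[(D_1D_2T)^2;\,|D_1D_2T|>Mn^{-3/2}].$$

**Proposition 8.** *For every such $\alpha$ and every $M\ge0$,*
$$\|F_S-\bar F_S\|_\infty\le C\nu(\alpha(w))+C_\beta\big\{(\mathcal E_Mq)^{1/2}+Mn^{-1/2}q^{3/4}+n^{-2}\big\},$$
*where $C$ does not depend on $\beta$.*

*Proof. Step 1: smoothing.* The function $|1_{\{s\le0\}}-G(s)|$ decreases rapidly. It has a majorant $\int e^{its}\gamma(t)\,dt$ with $\gamma$ smooth and supported in $[-2,2]$. To construct one, take its supremum over $[s-1,s+1]$ and convolve with a large multiple of a nonzero nonnegative Schwartz function with spectrum in $[-2,2]$.

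Put $\mu_\pm(u)=\frac i{2\pi}\theta(u)\pm u\gamma(u)$. Rescaling shows that, for every $a>0$, the number $1_{\{s\le0\}}-G(\sqrt ns)$ lies between the two real numbers
$$\int e^{its}\frac{\mu(at)-\mu(0)}t\theta(t/\sqrt n)\,dt+\int e^{its}\mu(at)\{1-\theta(t/\sqrt n)\}\frac{dt}t,\qquad\mu=\mu_\pm.\tag{4.1}$$
We use this with $s=S-x$ and $a=\alpha(w)$. Let $\omega(s)=(1+s^2)^{-1}$. Since $a\sqrt n\le2$, two integrations by parts bound the first integral by $Ca\sqrt n\,\omega(\sqrt ns)$. Its expectation is therefore at most $C\nu(\alpha(w))$ in modulus.

For the second integral, write $1-\theta(t/\sqrt n)=\sum_\lambda\vartheta(t/\lambda)$, where $\vartheta(u)=\theta(u/2)-\theta(u)$ and $\lambda=\sqrt n,2\sqrt n,4\sqrt n,\dots$. Only $\lambda\le\beta n$ contribute. Fix such a $\lambda$ and define
$$f_j(s,v)=\int e^{its}\mu(t\alpha(v))\phi_t(v)^j\vartheta(t/\lambda)\frac{dt}t.$$
With $\rho_1=1-1/\beta$, identity (2.2) gives
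$$Ef_0(S-x,w)=O(\rho_1^n)+\sum_mE[f_j(S_m-x,w_m)-f_j(S_m-x,w_{m-1})].\tag{4.2}$$

*Step 2: one summand.* Let $v_u=w_{m-1}+u\eta_m$ for $0\le u\le1$. Define
$$N(s,v)=\sum_{\tilde\mu\in\{\mu,\mu'\}}\frac1\lambda\Big|\int e^{its}\tilde\mu(t\alpha(v))\phi_t(v)^{j-1}\vartheta(t/\lambda)\,dt\Big|,$$
$$N_u=N\big(S_m+(\ell+v_u)(X_{m+1})-x,\ v_u\big).$$
Differentiate the Lipschitz function $u\mapsto f_j(S_m-x,v_u)$, and write one factor $\phi_t$, or its derivative, as an integral over $X_{m+1}$. This bounds the $m$th summand in (4.2) by
$$C_\beta\lambda j\int_0^1E\big[(\|\eta_m\|+|\eta_m(X_{m+1})|)N_u\big]\,du.\tag{4.3}$$

We claim that
$$N_u\le C\rho_1^{j-1},\qquad EN_u\le C_\beta j^2(n/\lambda)q.\tag{4.4}$$
The first bound follows from admissibility. For the second, write $\phi_t(v_u)^{j-1}$ as an integral over $X_{m+2},\dots,X_n$. Uniformly in $a>0$,
$$\lambda^{-1}\Big|\int e^{its}\tilde\mu(ta)\vartheta(t/\lambda)\,dt\Big|\le C\omega(\lambda s),$$
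because the integrand vanishes unless $a\lambda\le2$. Hence
$$EN_u\le CE\omega(\lambda(Z-x)),\qquad Z=S_m+\sum_{i>m}(\ell+v_u)(X_i).$$
Now $S-Z=\sum_{i>m}(w_{i-1}-v_u)(X_i)$ is a sum of martingale differences, and $E\|w_{i-1}-v_u\|^2\le j\mathcal E/n^2$. So $E(S-Z)^2\le j^2\mathcal E/n^2$. For every $y$, since $\lambda\le\beta n$,
$$\Pr(|Z-y|\le1/\lambda)\le\Pr(|S-y|\le2/\lambda)+\lambda^2j^2\mathcal E/n^2\le C_\beta j^2(n/\lambda)q.$$
This proves (4.4).

*Step 3: summation.* By (2.1) and Jensen's inequality,
$$\|\eta_m\|+|\eta_m(X_{m+1})|\le2Mn^{-3/2}+\xi,\qquad\|\xi\|_2\le2\mathcal E_M^{1/2}/n.$$
Use
$$E[\xi N_u]\le\|\xi\|_2(\|N_u\|_\infty EN_u)^{1/2},\qquad EN_u\le\|N_u\|_\infty^{1/4}(EN_u)^{3/4}.$$
By (4.4), both bounds decay geometrically in $j$. The sum of (4.3) over $m$ is therefore at most
$$C_\beta\big\{(\lambda/n)^{1/2}(\mathcal E_Mq)^{1/2}+(\lambda/n)^{1/4}Mn^{-1/2}q^{3/4}\big\}.$$
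The sum over $\lambda\le\beta n$ is geometric. The terms $O(\rho_1^n)$ total at most $C_\beta n^{-2}$. ∎

**Proof of Theorem 5.** The scale
$$\alpha_0(v)=\min\Big\{\frac2{\sqrt n},\ \frac2n+\frac{4\|v\|}{1-\rho}\Big\}$$
is admissible with a constant depending only on $\rho$. Indeed, $\sqrt n<|t|<2/\alpha_0(v)$ implies $|t|<n$ and $|t|\|v\|<(1-\rho)/2$, so $|\phi_t(v)|\le(1+\rho)/2$.

Since $E\|\Delta_iw\|^2\le2\mathcal E/n^2$, (2.7) gives
$$\nu(\alpha_0(w))\le C(n^{-1}+\sqrt{\mathcal E/n}+\mathcal E)\le C(n^{-1}+\mathcal E).$$
Put $D=\|F_S-\bar F_S\|_\infty$. Proposition 8 with $M=0$, and (2.8), give
$$D\le C(n^{-1}+\mathcal E+\sqrt{\mathcal Eq}),\qquad q\le2D+C(n^{-1}+\mathcal E).$$
It follows that
$$q+D\le C(n^{-1}+\mathcal E).\tag{4.5}$$
The case $T=0$ gives $\|F_L-\bar F_L\|_\infty\le C/n$. Finally, (3.1), Proposition 7 with $K=1$, and Chebyshev's inequality give $\|\bar F_S-\bar F_L-\Lambda_T\|_\infty\le C\mathcal E$. ∎

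## 5. The high frequencies contribute $o(1/n)$

Assume the hypotheses of Theorem 3 and put $T=Q+R$. Constants may now depend on the whole sequence, but not on $n$.

We have $\mathcal E=O(1/n)$. Hence $\nu(1)=O(1)$ and, by (4.5), $q=O(1/n)$. Also
$$nT^2,\quad n^2(\Delta_1T)^2,\quad\|nw\|^2,\quad n^3(D_1D_2T)^2\quad\text{are uniformly integrable.}\tag{5.1}$$
To see this, split $\psi$ into a uniformly bounded canonical kernel and a canonical kernel of uniformly small $L^2$ norm. The first gives bounded fourth moments, the second gives small second moments, and the contribution of $R$ tends to zero in $L^2$.

Suppose $Y\ge0$ and $EY^2+\sum_iE(\Delta_iY)^2\le C_0$. Applying (2.7) and (2.4) to $\min(Y,z)^2$ gives, for fixed $z>0$,
$$\limsup_n\nu(Y>z)\le C(C_0)\,z^{-2}\limsup_n\|Y\|_2.\tag{5.2}$$

For $A\ge1$ and $v\in\mathcal H$ define
$$\Gamma_A(v)=\sup\big\{|Pe^{is(\sqrt ng+v)}|:\ n^{-1/2}\le|s|\le A\big\}.$$
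This function is $A$-Lipschitz, and $|\phi_t(v)|\le\Gamma_A(nv)$ for $\sqrt n\le|t|\le An$.

**Lemma 9.** *Under (a) or (b), for every $A\geq1$,*
$$\lim_{\delta\downarrow0}\limsup_n\nu(\Gamma_A(nw)>1-\delta)=0.$$

*Proof under (a).* Here $|Pe^{i\tau g}|\le\rho$ for all $|\tau|\ge1$. We first show that, for compact $\mathcal K\subset\mathcal H$,
$$\limsup_n\sup_{v\in\mathcal K}\Gamma_A(v)\le\sqrt\rho.\tag{5.3}$$
It suffices to consider subsequences with $v_n\to v$, $s_n\to s$ and $|\tau_n|\ge1$, where $\tau_n=s_n\sqrt n$. With $u_n=e^{i\tau_ng}$,
$$Pe^{is_n(\sqrt ng+v_n)}=P[u_ne^{isv}]+o(1).$$
If $s=0$, the modulus is at most $\rho+o(1)$. Otherwise $|\tau_n|\to\infty$. Pass to a subsequence along which the $\tau_n$ are $1$-separated and $u_n$ converges weakly in $L^2(P)$ to some $u$. Then $|\langle u_n,u_m\rangle|\le\rho$ for $m\ne n$. Letting $m\to\infty$ and then $n\to\infty$ gives $\|u\|^2\le\rho$. Hence $|P[ue^{isv}]|\le\sqrt\rho$, which proves (5.3).

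Let $\delta=(1-\sqrt\rho)/3$, let $\Pi$ be a finite-rank orthogonal projection on $\mathcal H$, and let $B>0$. By (5.3), for large $n$ the event $\Gamma_A(nw)>1-\delta$ implies
$$\|nw\|>B\quad\text{or}\quad\|(I-\Pi)nw\|>\delta/A.$$
Moreover, $E\|(I-\Pi)nw\|^2\le\|(I\otimes(I-\Pi))\psi\|_2^2+o(1)$. By relative compactness, $\Pi$ can be chosen to make the first term uniformly small. Apply (5.2) to both events, with $B$ large. ∎

*Proof under (b).* As in [6], we compare two nearly lattice configurations. A determinant replaces the Littlewood–Offord argument used there.

*Step 1: a two-dimensional concentration bound.* For $y=(y_1,y_2,y_3)$, let $\mathcal D_yv$ be the determinant with rows $(1,g(y_i),v(y_i))$. It vanishes for $v=1$ and $v=g$. By the Gram identity, $\int(\mathcal D_yv)^2dP^3=6\|v\|^2$ for $v\perp1,g$.

Put $u_y(x)=\mathcal D_y\psi(x,\cdot)$ and $\Xi(y,z)=\mathcal D_zu_y$. Then $\int\Xi^2dP^6=36\|\psi^\perp\|_2^2$. Also $\Xi^2$ is uniformly integrable, since $\Xi$ is a sum of 36 products of three independent factors $\pm g,g,\psi$.

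Hence there is $p>0$ such that, for large $n$, the following holds on a set $\mathcal Y$ of $y$'s of measure at least $p$. With probability at least $p$ in $z$,
$$|\Xi(y,z)|\ge p,\qquad|g(z_i)|,\ |u_y(z_i)|\le1/p\quad(i=1,2,3).$$
Fix $y\in\mathcal Y$ and let $\zeta=(g,u_y)$. For these $z$, the vectors $\zeta(z_2)-\zeta(z_1)$ and $\zeta(z_3)-\zeta(z_1)$ are bounded and have determinant at least $p$ in modulus. Thus, for $\xi\in\mathbb R^2$ with $|\xi|\le c$,
$$1-|Pe^{i\xi\cdot\zeta}|^2=\frac12\sum_{l=2,3}\int\big[1-\cos\xi\cdot(\zeta(z_l)-\zeta(z_1))\big]dP^3\ge c|\xi|^2.$$

Esseen's concentration inequality [9] bounds the probability that a random vector $Y\in\mathbb R^2$ lies in a given unit square by $C\int_{|\xi|\le c}|Ee^{i\xi\cdot Y}|d\xi$. For $Y=\sum_{i\le m}\zeta(X_i)$ this is at most $C/m$. Let $V_m=n^{-1/2}\sum_{i\le m}\psi(X_i,\cdot)$. Covering a rectangle by unit squares, we obtain, for all $x,x'$ and $\epsilon>0$,
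$$\Pr\big(|L_m-x|\le n^{-1/2},\ |\mathcal D_yV_m-x'|\le\epsilon\big)\le C(1+\epsilon\sqrt n)/m.\tag{5.4}$$

*Step 2: reduction.* Let $V=V_n$ and $m=\lceil\gamma n\rceil$. Let $r\in(0,1)$ be a small constant, depending only on $p,A,\rho$, chosen below. Since $E\|nw-V\|^2\to0$, (5.2) lets us replace $nw$ by $V$ in the lemma. It also shows that the events
$$\sqrt n|T|>B,\qquad\|V\|>B,\qquad\|V_m\|>r$$
have arbitrarily small $\limsup_n\nu$ when $B\ge1$ is large and $\gamma>0$ is small.

Fix $B$ and $\gamma$, and cover $[-A,A]$ by finitely many intervals $I$ of length $r/B$. Let $\mathcal A_I$ be the event that $\|V\|\le B$, $\|V_m\|\le r$, and
$$|Pe^{is(\sqrt ng+V)}|>1-\delta\quad\text{for some }s\in I\text{ with }n^{-1/2}\le|s|\le A.$$
It suffices to show, for each $I$, that
$$\lim_{\delta\downarrow0}\limsup_n\sup_x\sqrt n\Pr(\mathcal A_I,\ |L-x|\le n^{-1/2})=0.\tag{5.5}$$
Take $\delta\le\min\{r,(1-\rho)/2\}$. Since $1-\delta<\rho+|s|B$, any such $s$ satisfies $|s|\ge(1-\rho)/(2B)$.

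*Step 3: comparison.* Condition on $X_{m+1},\dots,X_n$. If $\mathcal A_I$ can still occur, fix one realization $(s_*,V_*)$. For any other realization $(s,V)$, put
$$f=s(\sqrt ng+V)-s_*(\sqrt ng+V_*)=\tau g+s(V-V_*)+(s-s_*)V_*,$$
where $\tau=(s-s_*)\sqrt n$. Then $|\tau|\le\sqrt n$ and $\|f-\tau g\|\le3Ar$.

The identity $\inf_{|z|=1}\|e^{if}-z\|^2=2(1-|Pe^{if}|)$ and the triangle inequality give $|Pe^{if}|\ge1-4\delta$. Thus $|Pe^{i\tau g}|\ge1-7Ar$. By the Cramér hypothesis and (2.3), we can choose $r$ so small that this forces $|\tau|\le1$ and $\|f\|^2\le p/12$.

Outside a set of $y$'s of measure $p/4$, we then have $\max_i|f(y_i)|\le1$. There $(f(y_i)-f(y_l))^2\le C[1-\cos(f(y_i)-f(y_l))]$, and the bracket has mean at most $8\delta$. By Cauchy–Schwarz, the integral of $|\mathcal D_yf|$ over these $y$ is at most $C\sqrt\delta$. Moreover,
$$s\,\mathcal D_y(V-V_*)=\mathcal D_yf-(s-s_*)\mathcal D_yV_*,\qquad|s-s_*|\le n^{-1/2}.$$
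By Markov's inequality,
$$|\mathcal D_y(V-V_*)|\le\epsilon:=C_B(\sqrt\delta+n^{-1/2})$$
outside a set of $y$'s of measure $p/2$. On $\mathcal A_I$ this inequality therefore holds on a subset of $\mathcal Y$ of measure at least $p/2$.

Under the conditioning, $V-V_*$ differs from $V_m$ by a fixed function. Fubini's theorem and (5.4) bound the conditional probability of the event in (5.5) by $C(1+\epsilon\sqrt n)/(p\gamma n)$. This proves (5.5). ∎

**Proposition 10.** $\|F_S-\bar F_S\|_\infty=o(1/n)$.

*Proof.* Fix $A,B\ge1$ and $\delta\in(0,1)$. Define $\alpha$ by
$$n\alpha(v)=\min\Big\{n\alpha_0(v),\ \frac2A+(n\alpha_0(v)-B)_++\frac{2B}\delta(\Gamma_A(nv)-1+\delta)_+\Big\}.$$
If $\Gamma_A(nv)\ge1-\delta/2$, then $\alpha(v)=\alpha_0(v)$. Otherwise $|\phi_t(v)|\le1-\delta/2$ for $\sqrt n<|t|<2/\alpha(v)$, because $2/\alpha(v)\le An$. So $\alpha$ is admissible with a constant independent of $n$.

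Apply Proposition 8, and let $n\to\infty$ and then $M\to\infty$. By (5.1) and $q=O(1/n)$, the terms carrying $C_\beta$ disappear. With $Y=n\alpha_0(w)$, what remains is
$$\limsup_nn\|F_S-\bar F_S\|_\infty\le C\limsup_n\Big\{\frac1A+\nu((Y-B)_+)+B\,\nu(\Gamma_A(nw)>1-\delta)\Big\}.$$

We have $EY^2+\sum_iE(\Delta_iY)^2\le C$, and $\Delta_i(Y-B)_+$ vanishes unless $Y>B$ or $Y^i>B$. Cauchy–Schwarz gives $\|(Y-B)_+\|_*\le C/B$. Also $\sqrt n\sum_iE[Y(\Delta_iT)^2]\to0$ by (5.1), because $Y/\sqrt n$ is bounded by $2$ and tends to zero in probability. By (2.7), $\limsup_n\nu((Y-B)_+)\le C/B$.

Let $\delta\downarrow0$, using Lemma 9, and then let $A,B\to\infty$. ∎

## 6. Proof of Theorem 3

By Proposition 10, it remains to expand
$$\bar F_S-\Lambda_R=\tfrac12+\mathcal I\big[\varphi^n+itE(Qe^{itL})+\Omega\big].$$
Write $f_n\approx\tilde f_n$ if $n(f_n-\tilde f_n)$ tends to zero for each $t$ and is bounded by $C|t|e^{-ct^2}$ on $|t|\le2\sqrt n$. By dominated convergence, this implies $\|\mathcal I[f_n-\tilde f_n]\|_\infty=o(1/n)$.

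Put $z=it$. The classical expansion [12, Chapter VI] gives
$$\varphi^n\approx e^{-t^2/2}\Big\{1+\frac{z^3Eg_1^3}{6\sqrt n}+\frac{z^4(Eg_1^4-3)}{24n}+\frac{z^6(Eg_1^3)^2}{72n}\Big\}.\tag{6.1}$$
Here and below, domination follows from Taylor's formula for $|t|\le n^{1/12}$ and from (2.3) for larger $t$.

Let $u_t=e^{it\ell}-1$. For fixed $t$, uniform integrability of $g^4$ gives
$$\|\sqrt nu_t-zg\|_4\to0,\qquad\|nu_t-z\sqrt ng-z^2g^2/2\|_2\to0.\tag{6.2}$$
These norms are always at most $C|t|$ and $Ct^2$, respectively. For an integrable canonical kernel $f$ of degree $r$,
$$E\Big[e^{itL}\sum_{|A|=r}f(X_A)\Big]=\binom nr\varphi^{n-r}\int f\,u_t^{\otimes r}\,dP^r.\tag{6.3}$$
With $a=Eg_1g_2\psi_{12}$, it follows that
$$zE(Qe^{itL})\approx e^{-t^2/2}\Big\{\frac{z^3a}{2\sqrt n}+\frac{z^4Eg_1^2g_2\psi_{12}}{2n}+\frac{z^6aEg_1^3}{12n}\Big\}.\tag{6.4}$$

For fixed $t$, (5.1) and $ER^2=o(1/n)$ give $\Omega(t)=\frac12z^2E(Q^2e^{itL})+o(1/n)$. Expand $Q^2$ according to whether the two index pairs coincide, share one index, or are disjoint. The numbers of terms are asymptotic to $n^2/2$, $n^3$ and $n^4/4$. For an index occurring only once, $e^{it\ell}$ may be replaced by $u_t$. By (6.2) and uniform integrability of $\psi^2$,
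$$n\Omega(t)=e^{-t^2/2}\Big\{\frac{z^2}4E\psi_{12}^2+\frac{z^4}2Eg_1g_2\psi_{13}\psi_{23}+\frac{z^6}8a^2\Big\}+o(1).\tag{6.5}$$

We may insert (6.5) into $\mathcal I$ with error $o(1/n)$. On $|t|\le K$ this follows from (3.1) and dominated convergence. On $|t|\ge K$, Proposition 7 gives the bound $Cn^{-1}K^{-1/2}+o(1/n)$, since $\Pr(\|w\|>r_0/\sqrt n)=o(1/n)$ by (5.1). Now let $K\to\infty$.

The main terms of (6.1), (6.4) and $n^{-1}$ times (6.5) add up to the Fourier–Stieltjes transform of $\mathcal G_n^0$. Fourier inversion proves (1.1).

Now let $R^\circ$ denote the two explicit sums in (1.2). By (6.2), (6.3) and Hölder's inequality,
$$\|\Lambda_{R^\circ}-(\mathcal G_n-\mathcal G_n^0)\|_\infty=o(1/n)\tag{6.6}$$
whenever $b$ and $\chi$ are bounded in $L^{4/3}$. If they are bounded in $L^2$, then also $\mathcal E(R^\circ)=O(n^{-2})$.

For $R'$, the Efron–Stein inequality gives $ER'^2\le nE(D_1R')^2=o(n^{-2})$. Also $E(D_1D_2R')^2\le E(D_1R')^2$. Hence $\mathcal E(R')=o(1/n)$ and $\|R'\|_*=o(1/n)$. The last assertion of the theorem follows from (1.1), (6.6) and (2.8). ∎

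## 7. U-statistics and functions of means

**Proof of Theorem 1.** Condition (C) implies $\sup_{|\tau|\ge1}|Pe^{i\tau g}|<1$. The Hoeffding decomposition reads
$$S=L+\frac n{n-1}Q+R,\qquad R=\sum_{r=3}^k\sum_{|A|=r}f_r(X_A),\qquad f_r=\frac{\sqrt n}{k\sigma}\binom kr\binom nr^{-1}h_r.$$
The coefficient of $h_r$ is $O(n^{1/2-r})$. The kernels $\frac n{n-1}\psi$ satisfy (a), and the factor $\frac n{n-1}$ changes $\mathcal G_n$ by $o(1/n)$.

Call a symmetric canonical kernel $f$ of degree $r$ *small* if $n^rE\min(|f|,f^2)=o(1/n)$. For $r\ge3$ we have $1<p_r<2$ and $(r-\frac12)p_r=r+1$. So $f_r$ is small, by dominated convergence.

We claim that for small $f$ one can write $\sum_Af(X_A)=R_1+R_2$, where:

* $R_1$ is symmetric, has degree at most $r$, and satisfies $ER_1^2=o(1/n)$;
* $R_2$ is a sum of boundedly many statistics $\sum_{|B|=s}u(X_B)$, with $s\le r$ and $n^s\{E|u|+\Pr(u\ne0)\}=o(1/n)$.

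We use induction on $r$. Let $f'=f1\{|f|\le1\}$ and $f''=f-f'$, and let $\pi_s$ be the $s$th Hoeffding projection. Since $f=\pi_rf'+\pi_rf''$,
$$\sum_Af(X_A)=\sum_A\pi_rf'(X_A)+\sum_Af''(X_A)-\sum_{s<r}\binom{n-s}{r-s}\sum_{|B|=s}\pi_sf''(X_B).$$
The first sum has second moment at most $n^rEf'^2$ and goes into $R_1$. The second goes into $R_2$. The term $s=0$ is a constant $o(1/n)$ and goes into $R_1$. Each remaining kernel $\binom{n-s}{r-s}\pi_sf''$ is small, because $n^s$ times its $L^1$ norm is at most $Cn^rE|f''|$. This proves the claim.

Decompose $R=R_1+R_2$ in this way. Then $\mathcal E(R_1)=o(1/n)$ and $\Pr(R_2\ne0)=o(1/n)$. Also $|E(R_2e^{itL})|\le o(1/n)|\varphi|^{n-k}$, so $\|\Lambda_{R_2}\|_\infty=o(1/n)$. Theorem 3 applied to $S-R_2$ gives
$$\|F_S-\mathcal G_n^0-\Lambda_R\|_\infty=o(1/n).$$

Since $p_3=8/5>4/3$, (6.6) shows that the term $r=3$ of $\Lambda_R$ is $\mathcal G_n-\mathcal G_n^0+o(1/n)$. For $r\ge4$, the exponent conjugate to $p_r$ is $p'=(2r+2)/3>3$, and $\|u_t\|_{p'}^{p'}\le C|t|^3n^{-3/2}$. By (6.3), (2.3) and Hölder's inequality, the $r$th term of $\Lambda_R$ is
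$$O\big(n^{1/2-9r/(4r+4)}\big)=O(n^{-13/10}).\qquad∎$$

**Proof of Corollary 4.** Since $\Pr(|\bar X|>\epsilon)=O(n^{-2})$ for each $\epsilon>0$, we may assume that $H$ is $C^3$ with compact support. Let $H_2$ and $H_3$ be its Taylor remainders after degrees two and three. There is a bounded nondecreasing function $\epsilon(\cdot)$, with $\epsilon(0+)=0$, such that
$$|H_s^{(j)}(x)|\le\epsilon(|x|)|x|^{s-j},\qquad s=2,3,\quad j=0,1,2.$$
Put $M=|n^{-1/2}\sum_{i\ge3}X_i|+|X_1|+|X_1'|+|X_2|+|X_2'|$. The variables $M^4$ are uniformly integrable. By the mean value theorem,
$$|\Delta_1\cdots\Delta_j\sqrt nH_s(\bar X)|\le n^{(1-s-j)/2}\epsilon(M/\sqrt n)M^s.$$
Hence $\mathcal E(\sqrt nH_2(\bar X))=o(1/n)$ and $\|\sqrt nH_3(\bar X)\|_*=o(1/n)$. In particular,
$$R=S-L-Q=\tfrac12n^{-3/2}\sum_i\{\psi(X_i,X_i)-E\psi(X_1,X_1)\}+\sqrt nH_2(\bar X)$$
has $\mathcal E(R)=o(1/n)$. Expanding the cubic Taylor term gives
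$$R-R^\circ=\sqrt nH_3(\bar X)+n^{-5/2}\Big\{\sum_{i\ne j}u(X_i,X_j)+\sum_i\tilde u(X_i)\Big\}.$$
Here $2u(x,y)=\chi(x,y,y)-E\chi(x,X_1,X_1)$ is canonical and square integrable, and $\tilde u$ is a fixed integrable function. The last term has $\|\cdot\|_*$ norm $O(n^{-3/2})$. Apply Theorem 3(a), (2.8) and (6.6). ∎

## 8. Proof of Theorem 2

**(i)** The construction is inspired by the $n$-dependent example in [2]. We place a lattice structure at infinitely many scales inside one kernel.

An observation consists of a variable $g$ uniform on $[-\sqrt3,\sqrt3]$, an independent $v_0$ uniform on $\{0,2\}$, and independent auxiliary randomness. Put $d_1=1/4$. Given $d_l$, choose $n_l\ge12$ increasing in $l$, large in terms of $d_l$ as required below, and such that $\varepsilon_{n_l}\le d_l^4$. Then set $d_{l+1}=d_l^4/(8n_l)$.

Obtain $v_l$ by rounding $v_{l-1}$ randomly, preserving the conditional mean, to a neighbouring point of the progression
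$$\{u:\ n_lg+(\sqrt{n_l}-g)u\in d_l\sqrt{n_l}\,\mathbb Z\}.$$
Its span is at most $2d_l$. So $v=\lim_lv_l$ exists, and
$$|v-v_l|\le4d_{l+1},\qquad|v|\le3,\qquad E[v\mid g]=1,\qquad\operatorname{Var}(v\mid g)\ge1.$$
Let $h(x,y)=g(x)v(y)+g(y)v(x)$. This kernel is bounded, $Eh=0$, and $h_1=g$.

Take $n=n_l$ and $d=d_l$. Put
$$A=\sum_ig_i-\sqrt n,\qquad B=\sum_iv(X_i)-n,\qquad W=\sum_i\{ng_i+(\sqrt n-g_i)v(X_i)\}.$$
Direct expansion gives
$$\sqrt n(n-1)S=W+AB-n^{3/2},\qquad W=2n^{3/2}+nA+\sqrt nB-\sum_ig_iv(X_i).$$
By construction, $W$ is within $d^4\sqrt n$ of the lattice $d\sqrt n\,\mathbb Z$. Consider the event
$$|A|\le d^2,\qquad|B|\le d^2\sqrt n,\qquad\Big|\sum_ig_iv(X_i)\Big|\le d^2n.$$
The local limit theorem for densities gives the first condition probability at least $cd^2/\sqrt n$. Given such $g_i$, the Berry–Esseen and Chebyshev inequalities give the other two joint probability at least $cd^2$. Here $c$ is absolute, and the required size of $n$ depends only on $d$, not on later stages of the construction. So the event has probability at least $cd^4/\sqrt n$.

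On this event $|AB|\le d^4\sqrt n$, and $W$ is near one of at most $Cd\sqrt n$ lattice points. Hence $S$ lies in some fixed interval of length $4d^4/(n-1)$ with probability at least $cd^3/n$. If the $G_n$ have Lipschitz constant $K$, then
$$2\|F_S-G_n\|_\infty\ge(cd^3-8Kd^4)/n.$$
Since $\varepsilon_{n_l}\le d_l^4$ and $d_l\to0$, (i) follows.

**(ii)** Fix $r\ge2$ and $1<p<p_r$. Let $X=(g,e,u)$ have independent coordinates: a standard normal variable, a random sign, and a uniform variable on $[0,1]$. With $\{\cdot\}$ denoting the fractional part, take
$$h=g_1+\dots+g_r+e_1\cdots e_r\{u_1+\dots+u_r\}^{-1/p}.$$
Then $h_1=g$, the last term is $h_r$, and the other projections vanish. The kernel $h_r$ has all moments of order below $p$.

The variables $|h_r(X_A)|$ are pairwise independent, with tails $z^{-p}$ for $z\ge1$. By the second moment method, some degree-$r$ term of $S$ exceeds $\log n$ in modulus with probability at least
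$$c\min\{1,\ n^{r-p(r-1/2)}(\log n)^{-p}\}.$$
This is of larger order than $1/n$, because $p<p_r$.

Given all $g_i$ and $u_i$, the coefficient of $\prod_{i\in A}e_i$ in $S$ is the average of $S\prod_{i\in A}e_i$ over the $2^r$ choices of signs in $A$. So $|S|$ is at least the modulus of that coefficient with conditional probability at least $2^{-r}$. Therefore $n\Pr(|S|>\log n)\to\infty$. This rules out $\|F_S-\mathcal G_n\|_\infty=O(1/n)$ for every choice of constants $\kappa_2,\kappa_3,\kappa_4$. Since $p$ can be arbitrarily close to $p_r$, (ii) follows. ∎
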